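# Any quadratic damping prevents blow-up in chemotaxis with signal consumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chemotaxis–consumption system with logistic source $u(a-bu)$ has global bounded classical solutions for every $b>0$, in every dimension, for every sensitivity $\chi\in\mathbb R$ and arbitrarily large data. This holds on $\mathbb R^n$ and in smooth bounded domains. It follows from an a priori estimate that is independent of the initial density and allows matrix-valued sensitivities. For the systems with linear signal production, we lower the exponent in the boundedness criterion of Hassan, Shen and Zhang from $p>n/2$ to the critical value $p=n/2$. In the plane we also treat the undamped consumption system with repulsive or rotational flux.

## 1. Introduction

Let $\Omega$ be $\mathbb R^n$ or a smooth bounded domain in $\mathbb R^n$. For $\tau>0$ and $a,b\ge0$, consider the consumption system

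$$
u_t=\Delta u-\nabla\cdot(uS\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-uv, \tag{C}
$$

with $(\nabla u-uS\nabla v)\cdot\nu=\nabla v\cdot\nu=0$ on $\partial\Omega$. Here $S=S(x,t)$ is a bounded $C^1$ matrix field. The usual model is $S=\chi I$ with $\chi\in\mathbb R$. On $\mathbb R^n$ we also consider the production system

$$
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-\lambda v+\mu u, \tag{P}
$$

with $\chi\in\mathbb R$, $\tau\ge0$ and $a,b,\lambda,\mu>0$.

A *solution* on $(0,T)$ is a nonnegative classical solution for which $u,v,\nabla v$ are bounded on $\Omega\times I$ for each compact $I\subset(0,T)$. Data are *admissible* if $u_0,v_0\ge0$ and $u_0,v_0,\nabla v_0$ are bounded and uniformly continuous. No $v_0$ is prescribed when $\tau=0$.

We use the standard local theory for scalar $\chi$. Admissible data give a unique maximal solution, and $T_{\max}<\infty$ forces $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}$ to be unbounded as $t\to T_{\max}$. See [HSZ, Propositions 2.1 and 2.2] for $\mathbb R^n$. The same fixed-point argument applies in bounded domains (cf. [LW]). For (C), the maximum principle gives $v\le\|v_0\|_\infty$.

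### Previously known results

Hassan, Shen and Zhang [HSZ] proved the following on $\mathbb R^n$, for scalar $\chi$ and $a,b>0$.

* Solutions of (C) and (P) are global and bounded if $\sup_y\int_{B_1(y)}u^p$ stays bounded for some $p>\max\{1,n/2\}$ (their Theorem 1.1).
* Solutions of (C) are global and bounded if $|\chi|\|v_0\|_\infty<\max\{bC_n^*,D^*_{\tau,n}\}$, for certain constants $C_n^*$, $D_{\tau,n}^*$ (their Theorem 1.2). For $n\ge3$ this is a smallness condition.
* Solutions of (P) with $\tau=0$ are global and bounded if $(n-2)_+\chi\mu<nb$ (their Theorem 1.4).

In bounded domains, Tao [T] treated (C) with $a=b=0$ and small $\chi\|v_0\|_\infty$. Lankeit and Wang [LW] obtained bounded classical solutions for large $b$, and weak solutions for all $b>0$. Removing the conditions on $\chi$ and $v_0$ is listed as an open problem in [HSZ].

Recently, Shi, Wang and Yang settled the undamped attractive case $a=b=0$, $S=I$, $\tau=1$. They treat $\mathbb R^3$ with finite mass in [SWY1] and bounded domains of any dimension in [SWY2], with bounds on finite time intervals. In [SWY1] they also deduce existence on a given interval $[0,T]$ for sufficiently small damping, depending on $T$ and the data. Their proofs use an entropy cancellation that requires a scalar, attractive sensitivity.

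For undamped systems with matrix-valued $S$, global classical solutions are known in the plane for small $v_0$ [LSWX]. For large data, generalized solutions exist [W2], and in the plane they eventually become smooth [W3].

At the exponent $n/2$, Cao [C] proved a boundedness criterion for the Keller–Segel system in bounded domains that assumes *equi-integrability* of $u^{n/2}$.

### New results

Put $\omega=0$ if $\Omega=\mathbb R^n$, and $\omega=1$ if $\Omega$ is bounded.

**Theorem 1.** *Let $n\ge1$ and $\tau,b,\chi_0,M>0$. There is $C=C(\Omega,\tau,b,\chi_0,M)$ such that, for every $a\ge0$, every solution of (C) on $(0,T)$ with $|S|\le\chi_0$ and $v\le M$ satisfies*

$$
\|u(t)\|_\infty+\|\nabla v(t)\|_\infty^2\le C\Big(\omega+a+\frac1t\Big),\qquad 0<t<T. \tag{1}
$$

*In particular, for $S=\chi I$ with any $\chi\in\mathbb R$, all admissible data give global, uniformly bounded solutions.*

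This removes the smallness hypothesis from [HSZ, Theorem 1.2] and the largeness of $b$ from [LW]. On $\mathbb R^n$, the dependence on $a$ and $t$ in (1) is optimal, as $u=a/(b(1-e^{-at}))$, $v=0$ shows.

**Theorem 2.** *A maximal solution of (P) with admissible data is global and bounded if either*

1. *$n\ge3$ and $\displaystyle\limsup_{t\to T_{\max}}\ \sup_{y\in\mathbb R^n}\int_{B_1(y)}u^{n/2}(x,t)\,dx<\infty$; or*
2. *$\tau>0$ and $\sup_{t<T_{\max}}\|v(t)\|_\infty<\infty$.*

Thus the criterion of [HSZ, Theorem 1.1] holds for (P) at the scale-invariant exponent, without smallness or equi-integrability. For (C), its hypothesis is always satisfied.

**Theorem 3.** *Let $n=2$ and $a=b=0$. Then (1) holds for all solutions of (C) with $|S|\le\chi_0$, $v\le M$ and $\sup_t\int_\Omega u\le K$, with $C=C(\Omega,\tau,\chi_0,M,K)$. In particular, for $S=\chi I$ with any $\chi\in\mathbb R$, all admissible data with $u_0\in L^1(\Omega)$ give global, uniformly bounded solutions.*

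In Theorems 1 and 3, global existence follows equally for every bounded matrix sensitivity for which the local theory holds.

**Corollary 4.** *Let $n\ge3$, $\tau=0$ and $(n-2)\chi\mu=nb$. Then all admissible data give global bounded solutions of (P).*

This is the equality case left out of [HSZ, Theorem 1.4]. For earlier work at this parameter value see [KS] and, in bounded domains, [HT].

Our constants come from compactness and are not explicit. We make no claim about (C) with $b=0$ and $n\ge3$.

### Method and credit

We reduce the theorems to Liouville theorems for ancient solutions, by the doubling method of Poláčik, Quittner and Souplet [PQS]. A bounded subcaloric signal becomes asymptotically constant under parabolic rescaling. A version of this fact, at a terminal point, is central to [SWY1, SWY2].

In place of their entropy we use only the local mass balance. With quadratic damping, it gives both scale-invariant bounds and a decay iteration, whatever the direction of the drift. The test function for that iteration comes from [CKN].

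For Theorem 2(1) and Theorem 3 we propagate vanishing backward from the final time, in the spirit of [ESS]. Moser's logarithmic estimate [M] takes the place of backward uniqueness. The combination of logarithmic estimates with Trudinger's inequality in planar taxis systems appears in [W3].

## 2. Ancient solutions

Write $Q_R=B_R\times(-R^2,0]$, and let $G(x,t)$ be the heat kernel. Fix $\tau,b\ge0$ and $\chi_0,\mu>0$.

An **ancient solution** is a pair $(u,V)$ on $\mathbb R^n\times(-\infty,0]$, with $u\ge0$ bounded and continuous and $V$ a bounded measurable vector field, such that

$$
u_t=\Delta u-\nabla\cdot(uZ)-bu^2,\qquad \tau V_t=\Delta V+\nabla g \tag{2}
$$

in distributions, for some measurable $Z,g$ with

$$
|Z|\le\chi_0|V|,\qquad |g|\le\mu u .
$$

Linear theory gives $u\in L^2_{\rm loc}H^1_{\rm loc}$ and $u_t\in L^2_{\rm loc}H^{-1}_{\rm loc}$. The class is invariant under the scaling

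$$
u_R(x,t)=R^2u(Rx,R^2t),\qquad V_R(x,t)=RV(Rx,R^2t).
$$

Define

$$
m(R)=R^{2-n}\sup_{-R^2<t\le0}\int_{B_R}u,\qquad
U(R)=R^{2-n}\iint_{Q_R}u^2,\qquad Y=m+U,
$$

$$
H(R)=R^{1-n}\operatorname*{ess\,sup}_{-R^2<t<0}\int_{B_R}|V|,\quad
E(R)=R^{-n}\iint_{Q_R}|V|^2,\quad
F(R)=R^{1-n}\iint_{Q_R}u|V|.
$$

Each of these equals the corresponding quantity for $(u_R,V_R)$ at radius $1$. Set $\alpha=1/(n+1)$ and $\sigma=2/(1-\alpha)$. In this section, constants depend only on $n,\tau,b,\chi_0,\mu$ and on displayed subscripts.

**Lemma 5.** *On $Q_1$ we can write $V=h+W$, where, with mixed norms taken over $Q_1$,*

$$
\|W\|_{L^\infty_tL^1_x}\le Cm(1),\qquad
\|W\|_{L^\sigma_tL^2_x}\le Cm(1)^\alpha U(1)^{(1-\alpha)/2}, \tag{3}
$$

$$
\|h\|_{L^\infty(Q_{1/2})}\le C\big(H(1)+m(1)\big). \tag{4}
$$

*Moreover,*

$$
\|h\|_{L^\infty(Q_{1/2})}\le C\big(E(1)^{1/2}+m(1)\big)\quad\text{if }\tau>0, \tag{5}
$$

$$
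\|W\|_{L^\infty_tL^2_x}\le C\|u\|_{L^\infty_tL^{n/2}_x}\quad\text{if }n\ge3. \tag{6}
$$

*Proof.* If $\tau>0$, put
$$
W(t)=\frac1\tau\int_{-1}^t\nabla e^{(t-s)\Delta/\tau}\big(g(s)1_{B_1}\big)\,ds .
$$
If $\tau=0$, put $W(t)=\nabla\Gamma*(g(t)1_{B_1})$, where $\Gamma$ is the fundamental solution of $-\Delta$.

Suppose $0\le\frac1p-\frac1q<\frac1n$. The $L^p\to L^q$ norm of $\nabla e^{s\Delta}$ is at most $Cs^{-\frac12-\frac n2(\frac1p-\frac1q)}$, which is integrable at $s=0$. Also $|\nabla\Gamma|\le C|x|^{1-n}$. In both cases, Young's inequality gives
$$
\|W\|_{L^r_tL^q_x}\le C_{p,q}\|u\|_{L^r_tL^p_x},\qquad 1\le r\le\infty .
$$
The choice $p=q=1$ gives the first estimate in (3). For the second, take $q=2$, $1/p=(1+\alpha)/2$, $r=\sigma$, and use $\|u\|_p\le\|u\|_1^\alpha\|u\|_2^{1-\alpha}$. For (6), take $q=2$ and $p=\min\{2,n/2\}$.

The remainder $h=V-W$ solves $\tau h_t=\Delta h$ in $Q_1$. Interior estimates bound $\|h\|_{L^\infty(Q_{1/2})}$ by $C\|h\|_{L^1(Q_1)}$ if $\tau>0$, and by $C\|h\|_{L^\infty_tL^1_x}$ if $\tau=0$. This gives (4) and (5). ∎

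**Lemma 6.** *Let $b>0$. For all $R>0$ and $0<\theta\le1/4$,*

$$Y(R/2)\le C\big(1+E(R)\big), \tag{7}$$

$$Y(\theta R)\le C\theta^2m(R)+C_\theta F(R/2), \tag{8}$$

$$H(\theta R)\le C\theta H(R)+C_\theta m(R), \tag{9}$$

$$F(R/2)\le Cm(R)\big(H(R)+m(R)\big)+Cm(R)^\alpha U(R)^{1-\alpha/2}. \tag{10}$$

*Proof.* By scaling, assume $R=1$. Let $\phi$ be smooth and vanish near the parabolic boundary of $Q_1$. For $-1<t\le0$, (2) gives

$$
\int_{B_1} (u\phi)(t)+b\int_{-1}^t\!\int_{B_1} u^2\phi
=\int_{-1}^t\!\int_{B_1} u\,(\phi_t+\Delta\phi+Z\cdot\nabla\phi). \tag{11}
$$

Take $\phi=\zeta^4$, with a cutoff $\zeta$ equal to $1$ on $Q_{1/2}$. The integrand on the right is at most
$$
Cu\zeta^2(1+|V|)\le\tfrac b2u^2\phi+C(1+|V|^2).
$$
This proves (7).

Next, let $\zeta$ be a cutoff that equals $1$ on $Q_{1/4}$ and is supported in $Q_{1/2}$. Take $\phi=\zeta\,G(x,\theta^2-t)$. Then $\phi\ge c\theta^{-n}$ on $Q_\theta$, and $|\nabla\phi|\le C_\theta$. The Gaussian solves the backward heat equation. Outside $Q_{1/4}$, it and its gradient are bounded independently of $\theta$. Hence $|\phi_t+\Delta\phi|\le C$, and (11) gives
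$$
\theta^{-2}Y(\theta)\le Cm(1)+C_\theta F(1/2).
$$
This is (8).

Finally, we have
$$
H(\theta)\le C\theta\|h\|_{L^\infty(Q_{1/2})}+\theta^{1-n}\|W\|_{L^\infty_tL^1_x},
$$
$$
F(1/2)\le Cm(1)\|h\|_{L^\infty(Q_{1/2})}+CU(1)^{1/2}\|W\|_{L^2(Q_1)}.
$$
Inserting (3) and (4) gives (9) and (10). ∎

**Proposition 7 (rigidity).** *Let $b>0$. Suppose that $Y$ and $H$ are bounded on $[1,\infty)$, and that $m(R)\to0$ as $R\to\infty$. Then $u\equiv0$.*

*Proof.* By (10), $F(R)\to0$. By (8), $Y(R)\to0$. Fix $\theta$ so small that the coefficients $C\theta^2$ in (8) and $C\theta$ in (9) are at most $1/4$. Then (9) gives $\limsup H\le\frac14\limsup H$, so $H(R)\to0$.

Choose $\kappa>0$ with $\kappa C_\theta\le1/4$, where $C_\theta$ is the constant in (9), and put $X=Y+\kappa H$. By (8)–(10),
$$
X(\theta R)\le\tfrac12X(R)+C'\big(X(R)^2+X(R)^{1+\alpha/2}\big)\qquad\text{for all }R>0.
$$
So there is $\varepsilon_0>0$ such that $X(R)\le\varepsilon_0$ implies $X(\theta R)\le X(R)$.

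Fix $r>0$. For large $j$ we have $X(\theta^{-j}r)\le\varepsilon_0$, and iteration gives $X(r)\le X(\theta^{-j}r)$. Letting $j\to\infty$ gives $X(r)=0$. ∎

## 3. Three Liouville theorems

### 3.1. Bounded signal

Let $\tau>0$. We say that an ancient solution has a **bounded signal** if $V=\pm\nabla w$, where $w$ is continuous, $0\le w\le M$, and $\tau w_t-\Delta w$ is a bounded nonpositive function.

In that case $w\in W^{2,1}_{q,\rm loc}$ for all $q<\infty$. The function $(\tau\partial_t-\Delta)w^2$ is bounded, and
$$
(\tau\partial_t-\Delta)w^2\le-2|V|^2 .
$$
Testing this with a cutoff on $Q_{2R}$ gives

$$
E(R)\le C(n,\tau)M^2\qquad\text{for all }R>0. \tag{12}
$$

Duhamel's formula for $w^2(0,0)$, started at time $-T$, gives, as $T\to\infty$,

$$
\int_{-\infty}^0\int_{\mathbb R^n}G(x,-t/\tau)\,|V|^2\,dx\,dt\le\frac{\tau M^2}{2}. \tag{13}
$$

**Proposition 8.** *If $b,\tau>0$, every ancient solution with a bounded signal has $u\equiv0$.*

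*Proof.* By (12) and (7), $Y$ is bounded. Apply (3) and (5) to $(u_R,V_R)$. They show that $H$ is bounded, and that $V_R$ is bounded in $L^\sigma_tL^2_x(Q_{1/2})$ uniformly in $R$. Since $1-2/\sigma=\alpha$, Hölder's inequality gives
$$
\int_{-\delta}^0\int_{B_{1/2}}|V_R|^2\le C\delta^\alpha,\qquad 0<\delta<\tfrac14 .
$$
On $B_R\times(-R^2,-\delta R^2)$ we have $G(x,-t/\tau)\ge c_\delta R^{-n}$. Hence, by (13),
$$
\int_{-1}^{-\delta}\int_{B_1}|V_R|^2
\le C_\delta\int_{-\infty}^{-\delta R^2}\!\int_{\mathbb R^n}G(x,-t/\tau)|V|^2\longrightarrow0
\qquad(R\to\infty).
$$
Since $\delta$ is arbitrary, $E(R)\to0$. Therefore $F\le(UE)^{1/2}\to0$.

Now (8) gives $\limsup_{R\to\infty}Y(R)\le C\theta^2$ for every $\theta\le1/4$. So $m(R)\to0$, and Proposition 7 applies. ∎

### 3.2. Bounded critical norm

**Lemma 9.** *Let $b\ge0$, and suppose $E(R)+b\,m(R)\le K_1$ for all $R>0$. Then, for all $R,\eta,\varepsilon>0$ and $t\in[-1,0]$,*

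$$
\big|\{u_R(t)>\eta\}\cap B_1\big|\,\log\Big(1+\frac\eta\varepsilon\Big)
\le C+\int_{B_2}\log\Big(1+\frac{u_R(x,0)}\varepsilon\Big)dx, \tag{14}
$$

*where $C=C(n,\chi_0,K_1)$.*

*Proof.* By scaling, assume $R=1$. Put $\ell=\log(1+u/\varepsilon)\ge0$ and $\beta=u/(u+\varepsilon)\in[0,1]$. Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Testing (2) with $\zeta^2/(u+\varepsilon)$ gives
$$
\begin{aligned}
\frac d{dt}\int\ell\zeta^2
&=\int(\nabla\ell-\beta Z)\cdot(\zeta^2\nabla\ell-2\zeta\nabla\zeta)-b\int\beta u\zeta^2\\
&\ge-C\int_{B_2}\big(1+|V|^2+bu\big).
\end{aligned}
$$
Integrate from $t$ to $0$ and apply Chebyshev's inequality. ∎

**Proposition 10.** *Let $n\ge3$, $b>0$ and $\tau\ge0$. If an ancient solution satisfies $\sup_t\|u(t)\|_{L^{n/2}(\mathbb R^n)}\le K$ and $\sup_{R>0}H(R)<\infty$, then $u\equiv0$.*

*Proof.* The $L^{n/2}$ norm is scale-invariant, so $m$ is bounded. By (4) and (6), $E$ is bounded. By (7), so is $Y$.

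For every $L>0$,
$$
\int_{B_2}u_R(x,0)\,dx\le R^{2-n}\int_{B_L}u(x,0)\,dx+C\|u(0)\|_{L^{n/2}(\mathbb R^n\setminus B_L)} .
$$
So the left side tends to $0$ as $R\to\infty$. In (14), let $R\to\infty$ and then $\varepsilon\to0$. For each $\eta>0$ we obtain
$$
d_R(\eta):=\sup_{-1\le t\le0}\big|\{u_R(t)>\eta\}\cap B_1\big|\longrightarrow0 .
$$
By Hölder's inequality, $m(R)\le\eta|B_1|+Kd_R(\eta)^{1-2/n}$. Hence $m(R)\to0$, and Proposition 7 applies. ∎

### 3.3. The plane without damping

**Proposition 11.** *Let $n=2$, $b=0$ and $\tau>0$. Let $(u,\nabla v)$ be an ancient solution with $v$ continuous and*
$$
0\le v\le M,\qquad \tau v_t=\Delta v-uv,\qquad \sup_t\int_{\mathbb R^2}u\le K .
$$
*Then $u(\cdot,0)\equiv0$.*

*Proof.* Put $v_R(x,t)=v(Rx,R^2t)$ and $Z_R(x,t)=RZ(Rx,R^2t)$. The hypotheses are invariant under scaling and spatial translation. All constants below are independent of $R$.

Both $u$ and $uZ$ lie in $L^\infty_tL^2_x$. By linear theory, on bounded time intervals $u\in C_tL^2_x\cap L^2_tH^1_x$ and $u_t\in L^2_tH^{-1}_x$. This justifies the energy identities below.

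*Step 1: local vanishing in measure.* For fixed $\varepsilon>0$, dominated convergence with majorant $u(\cdot,0)/\varepsilon$ gives
$$
\int_{\mathbb R^2}\log\Big(1+\frac{u_R(x,0)}\varepsilon\Big)dx
=\int_{\mathbb R^2}R^{-2}\log\Big(1+\frac{R^2u(x,0)}\varepsilon\Big)dx\longrightarrow0 .
$$
By (12), Lemma 9 applies to all spatial translates with the same constant. Letting $R\to\infty$ and then $\varepsilon\to0$, we find for each $\eta>0$ that

$$
\delta_R(\eta):=\sup_{-1\le t\le0}\ \sup_{y\in\mathbb R^2}\big|\{u_R(t)>\eta\}\cap B_1(y)\big|\longrightarrow0. \tag{15}
$$

*Step 2: choice of a time.* On $[-2,0]$ put $f(t)=e^{(t+2)\Delta/\tau}v_R(-2)-v_R(t)$. Then
$$
\tau f_t-\Delta f=u_Rv_R,\qquad f(-2)=0,\qquad 0\le f\le M .
$$
The source lies in $L^\infty_tL^2_x$, so $f\in C_tH^1_x\cap L^2_tH^2_x$. Testing with $f$, and using the gradient estimate for the heat semigroup, gives

$$
\int_{-2}^0\|\nabla f\|_2^2\,dt\le2M^2K,\qquad |Z_R|\le C(1+|\nabla f|)\quad\text{for }t\ge-1. \tag{16}
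$$

Let $\ell=\log(1+u_R)$ and $\beta=u_R/(1+u_R)$. Testing the equation for $u_R$ with $\beta$ gives
$$
\frac d{dt}\int(u_R-\ell)=-\int|\nabla\ell|^2+\int\beta Z_R\cdot\nabla\ell
\le-\frac12\int|\nabla\ell|^2+C\big(K+\|\nabla f\|_2^2\big),
$$
where we used $\beta^2\le\min\{1,u_R\}$. Since $0\le u_R-\ell\le u_R$, it follows that $\int_{-1}^0\|\nabla\ell\|_2^2\,dt\le C$. Also $\ell^2\le u_R$. Hence there is $t_R\in(-1,0)$ with

$$
\|\ell(t_R)\|_{H^1(\mathbb R^2)}+\|\nabla f(t_R)\|_2\le C. \tag{17}
$$

*Step 3: $\|u_R(t_R)\|_2\to0$.* In this step all functions are evaluated at $t_R$. Trudinger's inequality states that $\|\ell\|_q\le C\sqrt q\,\|\ell\|_{H^1(\mathbb R^2)}$ for $2\le q<\infty$ (see [O]). Since $u_R=e^\ell-1$,
$$
\|u_R\|_4\le\sum_{j\ge1}\frac{\|\ell\|_{4j}^j}{j!}\le\sum_{j\ge1}\frac{(C\sqrt j)^j}{j!}\le C' .
$$
Let $A=\{u_R>\eta\}$, and tile the plane by unit squares $D$. Sobolev's inequality gives
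$$
|A\cap D|^{1/2}\le C_\eta\|\ell\|_{L^4(D)}^2\le C_\eta\|\ell\|_{H^1(D)}^2 .
$$
Multiply by $|A\cap D|^{1/2}\le\delta_R(\eta)^{1/2}$ and sum over $D$. By (15) and (17), $|A|\le C_\eta\delta_R(\eta)^{1/2}\to0$. Finally,
$$
\|u_R\|_2^2\le\eta K+\|u_R\|_4^2\,|A|^{1/2}.
$$
Since $\eta$ is arbitrary, the claim follows.

*Step 4: propagation to time $0$.* Put $J(t)=\|u_R(t)\|_2^2$. We use (16) and Ladyzhenskaya's inequality $\|\varphi\|_4^2\le C\|\varphi\|_2\|\nabla\varphi\|_2$. Testing the equations for $u_R$ and $f$ with $u_R$ and $-\Delta f$ gives
$$
J'\le C\big(1+\|\nabla f\|_4^4\big)J,\qquad
\tau\frac d{dt}\|\nabla f\|_2^2+\|\Delta f\|_2^2\le M^2J .
$$
Suppose $J\le1$ on $[t_R,t]$, where $t\le0$. The second inequality and (17) give
$$
\int_{t_R}^t\|\nabla f\|_4^4\le C\sup_{[t_R,t]}\|\nabla f\|_2^2\int_{t_R}^t\|\Delta f\|_2^2\le C .
$$
Hence $J(t)\le CJ(t_R)$. For large $R$ this is less than $1/2$, so by continuity $J\le1$ on all of $[t_R,0]$.

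Thus $R^2\|u(0)\|_2^2=J(0)\le1$ for all large $R$, and $u(\cdot,0)\equiv0$. ∎

## 4. Proofs of Theorems 1–3

For (P) we put $\omega=1$, and we allow constants to depend on the given solution.

### Step 1: a gradient estimate

Under the hypotheses of any of the three theorems, we claim that

$$
\|\nabla v(t)\|_\infty\le\frac C\rho+C\rho\sup_{t-\tau\rho^2\le s\le t}\|u(s)\|_\infty
\qquad\text{whenever }\tau\rho^2<t,\ \ \omega\rho\le1. \tag{18}
$$

For (C), write
$$
v(t)=e^{\rho^2\Delta}v(t-\tau\rho^2)-\int_0^{\rho^2}e^{s\Delta}(uv)(t-\tau s)\,ds .
$$
Then (18) follows from $v\le M$ and $\|\nabla e^{s\Delta}\varphi\|_\infty\le Cs^{-1/2}\|\varphi\|_\infty$. For the Neumann semigroup, this last estimate is in [W1, Lemma 1.3]. The same argument, with source $\mu u-\lambda v$, applies in case 2 of Theorem 2.

In case 1 of Theorem 2, the solution is bounded on compact subintervals of $[0,T_{\max})$. So there is $K$ with $\|u(t)\|_{L^{n/2}(B_1(y))}\le K$ for all $y$ and $t$. Hölder's inequality gives
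$$
\int_{B_\rho(y)}u(t)\le C\rho^{n-2},\qquad 0<\rho\le1 .
$$
Summing the Gaussian over cubes of side $\min\{1,\sqrt s\}$, we get
$$
\|\nabla e^{s\Delta}u(t)\|_\infty\le Cs^{-1/2}(1+s^{-1}).
$$
Now use the representation
$$
\nabla v(t)=e^{t(\Delta-\lambda)/\tau}\nabla v_0+\mu\int_0^{t/\tau}e^{-\lambda s}\,\nabla e^{s\Delta}u(t-\tau s)\,ds .
$$
When $\tau=0$, the first term is absent and the upper limit is $\infty$.

The first term and the part $s\ge\rho^2$ of the integral are bounded pointwise by $C/\rho$. On the part $s<\rho^2$, use $\|\nabla G(\cdot,s)\|_1\le Cs^{-1/2}$. Estimating that part in $L^\infty$ gives (18). Estimating it in $L^1(B_\rho(y))$ gives

$$
\int_{B_\rho(y)}|\nabla v(t)|\le C\rho^{n-1},\qquad 0<\rho\le1. \tag{19}
$$

It now suffices to prove

$$
\|u(t)\|_\infty\le C(\omega+a+1/t). \tag{20}
$$

Indeed, for (C) we then obtain (1) from (18) with $\rho^{-2}=\omega+a+2\tau/t$. For (P), a bound on $u$ gives bounds on $v$ and $\nabla v$ by Duhamel's formula.

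### Step 2: rescaling

Suppose (20) fails. Then there are solutions $(u_k,v_k)$, with coefficients $a_k$ and $S_k$, and times $t_k$ such that $N_k(t):=\|u_k(t)\|_\infty$ satisfies
$$
N_k(t_k)\ge4k(\omega+a_k+1/t_k).
$$
For (P), all the $(u_k,v_k)$ are the given solution.

We claim that there is $s_k\le t_k$ such that
$$
N_k(s_k)\ge N_k(t_k),\qquad
N_k\le2N_k(s_k)\ \text{ on }\ \big[s_k-k/N_k(s_k),\,s_k\big]\subset[t_k/2,t_k].
$$
Start at $s=t_k$. Whenever the second inequality fails, move to a time in $[s-k/N_k(s),s]$ at which $N_k>2N_k(s)$. The lengths of all these intervals sum to at most $2k/N_k(t_k)\le t_k/2$. The process stops because $N_k$ is bounded on $[t_k/2,t_k]$.

Put $r_k=N_k(s_k)^{-1/2}$, so that $(\omega+a_k)r_k^2\to0$. Choose $x_k$ with $u_k(x_k,s_k)\ge N_k(s_k)/2$. On $\Omega_k\times[-k,0]$, where $\Omega_k=(\Omega-x_k)/r_k$, define
$$
\tilde u_k(x,t)=r_k^2u_k(x_k+r_kx,\,s_k+r_k^2t),\qquad
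\tilde v_k(x,t)=v_k(x_k+r_kx,\,s_k+r_k^2t).
$$
These solve the same system, with a rescaled sensitivity $\tilde S_k$ and with $a_k,\lambda$ replaced by $a_kr_k^2,\lambda r_k^2$. By construction, and by (18) with $\rho=r_k$,
$$
\tilde u_k(0,0)\ge\tfrac12,\qquad \tilde u_k\le2,\qquad |\nabla\tilde v_k|\le C\quad\text{for }-k+\tau\le t\le0 .
$$

### Step 3: passage to an ancient solution

Along a subsequence, $\Omega_k$ converges locally smoothly to a set $\Sigma$, which is $\mathbb R^n$ or a half-space.

The function $\tilde u_k$ is a bounded solution of a divergence-form equation with bounded coefficients and the conormal boundary condition. Interior and boundary Hölder estimates, and the energy estimate, give uniform local bounds for $\tilde u_k$ in a parabolic Hölder space and for $\nabla\tilde u_k$ in $L^2$. These bounds hold up to $\partial\Omega_k$ and $t=0$ ([LSU, Chapters III and V], [L, Chapter VI]).

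Along a further subsequence, $\tilde u_k\to u$ locally uniformly and $\nabla\tilde u_k\rightharpoonup\nabla u$ in $L^2_{\rm loc}$. Also $\nabla\tilde v_k\to V$ and $\tilde S_k\nabla\tilde v_k\to Z$ weak-$*$ in $L^\infty_{\rm loc}$. In particular,

$$
u(0,0)\ge\tfrac12. \tag{21}
$$

*Theorem 2, case 1.* Here $\Sigma=\mathbb R^n$ and $Z=\chi V$. Pass to the limit in the equation for $\tilde u_k$ and in
$$
(\tau\partial_t-\Delta+\lambda r_k^2)\nabla\tilde v_k=\mu\nabla\tilde u_k .
$$
This shows that $(u,V)$ is an ancient solution with $g=\mu u$.

Since $r_k\to0$, Fatou's lemma gives $\|u(t)\|_{L^{n/2}(\mathbb R^n)}\le K$ for every $t\le0$. Next, rescale (19), integrate over an arbitrary bounded time interval, and use weak lower semicontinuity. This gives $\sup_RH(R)<\infty$. Proposition 10 now contradicts (21).

*The remaining cases.* Here $0\le\tilde v_k\le M$ for some $M$, and $(\tau\partial_t-\Delta)\tilde v_k$ is uniformly bounded. By the local $W^{2,1}_q$ estimates for the Neumann problem ([L, Chapter VII]), we may assume that $\tilde v_k\to v$ and $\nabla\tilde v_k\to\nabla v$ locally uniformly. So $V=\nabla v$ and $|Z|\le\chi_0|V|$.

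Put $g=-uv$ for (C), and $g=\mu u$ for (P). For every $\phi\in C_c^\infty(\mathbb R^n\times(-\infty,0))$, the limit satisfies
$$
\int\!\!\int_\Sigma\big(u\phi_t-(\nabla u-uZ)\cdot\nabla\phi-bu^2\phi\big)=0,\qquad
\int\!\!\int_\Sigma\big(\tau v\phi_t-\nabla v\cdot\nabla\phi+g\phi\big)=0 .
$$
If $\Sigma$ is a half-space, extend $u,v,g$ evenly across its boundary. Extend $Z$ with even tangential components and odd normal component. Adding the identities for $\phi$ and for its mirror image gives the same identities on $\mathbb R^n$.

Thus $(u,\nabla v)$ is an ancient solution, where for (C) we take $\mu=M$ in the definition. It has a bounded signal: take $w=v$ for (C), and $w=M-v$ for (P).

For Theorem 1 and case 2 of Theorem 2, Proposition 8 contradicts (21). For Theorem 3, mass is scale-invariant, so $\int_{\mathbb R^2}u(t)\le2K$. Then Proposition 11 contradicts (21).

This proves (20) in all cases.

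### Step 4: global existence

The statements on global existence and boundedness now follow from the local theory. For Theorem 3 we also need $\int u(t)\le\int u_0$. In a bounded domain this is conservation of mass. On $\mathbb R^2$, let $\psi=e^{-\kappa\sqrt{1+|x|^2}}$ with $0<\kappa\le1$. On each compact time interval, $\frac d{dt}\int u\psi\le C\kappa\int u\psi$. Integrate and let $\kappa\to0$. ∎

## 5. Proof of Corollary 4

Here $\chi>0$. By the strong maximum principle we may assume $u>0$ for $t>0$. Let $\psi=e^{-\kappa\sqrt{1+|x-y|^2}}$ with $0<\kappa\le1$, so that $|\nabla\psi|\le\kappa\psi$ and $|\Delta\psi|\le C\psi$. All constants below are independent of $y$ and $t$.

For $1<q\le n/2$, test the first equation with $qu^{q-1}\psi$ and use $-\Delta v\le\mu u$. This gives

$$
\frac d{dt}\int u^q\psi+\frac{4(q-1)}q\int|\nabla u^{q/2}|^2\psi+d_q\int u^{q+1}\psi
\le C\int u^q\psi+\chi\int u^q\nabla v\cdot\nabla\psi, \tag{22}
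$$

where $d_q=qb-(q-1)\chi\mu=\chi\mu(1-2q/n)$.

First let $q<n/2$, so that $d_q>0$. The kernel of $\nabla(\lambda-\Delta)^{-1}$ is integrable against $e^{\sqrt\lambda|x|/2}$, and $\psi(x)\le e^{\kappa|x-x'|}\psi(x')$. Hence
$$
\int|\nabla v|^{q+1}\psi\le C\int u^{q+1}\psi
$$
uniformly for $\kappa\le\sqrt\lambda/2$. The last term in (22) is therefore at most $C\kappa\int u^{q+1}\psi$. For small $\kappa$ we obtain $\frac d{dt}\int u^q\psi+\int u^q\psi\le C$.

So $u$ is bounded in $L^q$ on unit cubes, uniformly in position and time, for every $q<n/2$. The kernel of $(\lambda-\Delta)^{-1}$ decays exponentially and lies in $L^r$ for $1\le r<n/(n-2)$. Hence $v$ is likewise bounded in $L^s$ on unit cubes for every $s<\infty$.

Now take $q=n/2$, $\kappa=1$ and $z=u^{n/4}$. Integration by parts gives
$$
\int z^2\nabla v\cdot\nabla\psi=-\int v\,(2z\nabla z\cdot\nabla\psi+z^2\Delta\psi)
\le\varepsilon\int|\nabla z|^2\psi+C_\varepsilon\int(1+v^2)z^2\psi .
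$$
Fix $2<r<2n/(n-2)$. On unit cubes $D$, the norm $\|z\|_{L^1(D)}$ is uniformly bounded. The Hölder and Gagliardo–Nirenberg inequalities therefore give, for every $\delta>0$,
$$
\int_D(1+v^2)z^2\le C\|z\|_{L^r(D)}^2\le\delta\int_D|\nabla z|^2+C_\delta .
$$
The weight $\psi$ varies by a bounded factor on each cube, so we may sum these inequalities with weight $\psi$. Choosing first $\varepsilon$ and then $\delta$ small, (22) yields
$$
\frac d{dt}\int u^{n/2}\psi+\int u^{n/2}\psi\le C .
$$
Case 1 of Theorem 2 now applies. ∎

## References

* [C] X. Cao, *An interpolation inequality and its application in Keller–Segel model*, arXiv:1707.09235.
* [CKN] L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982).
* [ESS] L. Escauriaza, G. Seregin, V. Šverák, *$L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness*, Russian Math. Surveys 58 (2003).
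* [HSZ] Z. Hassan, W. Shen, Y. P. Zhang, *Global existence of classical solutions of chemotaxis systems with logistic source and consumption or linear signal production on $\mathbb R^n$*, arXiv:2310.16001.
* [HT] B. Hu, Y. Tao, *Boundedness in a parabolic–elliptic chemotaxis-growth system under a critical parameter condition*, Appl. Math. Lett. 64 (2017).
* [KS] K. Kang, A. Stevens, *Blowup and global solutions in a chemotaxis-growth system*, Nonlinear Anal. 135 (2016).
* [L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
* [LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
* [LSWX] T. Li, A. Suen, M. Winkler, C. Xue, *Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms*, Math. Models Methods Appl. Sci. 25 (2015).
* [LW] J. Lankeit, Y. Wang, *Global existence, boundedness and stabilization in a high-dimensional chemotaxis system with consumption*, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1608.07991.
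* [M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964).
* [O] T. Ozawa, *On critical cases of Sobolev's inequalities*, J. Funct. Anal. 127 (1995).
* [PQS] P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations*, Indiana Univ. Math. J. 56 (2007).
* [SWY1] F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204.
* [SWY2] F. Shi, W. Wang, G. Yang, *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.
* [T] Y. Tao, *Boundedness in a chemotaxis model with oxygen consumption by bacteria*, J. Math. Anal. Appl. 381 (2011).
* [W1] M. Winkler, *Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model*, J. Differential Equations 248 (2010).
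* [W2] M. Winkler, *Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities*, SIAM J. Math. Anal. 47 (2015).
* [W3] M. Winkler, *Can rotational fluxes impede the tendency toward spatial homogeneity in nutrient taxis(-Stokes) systems?*, Int. Math. Res. Not. (2021).
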